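\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\CS}{\mathcal{C}_\gamma}

\begin{document}

\title{Likelihood Ratio Confidence Sets Need Not Be Intervals in Group Sequential Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact confidence sets after a group sequential trial are obtained by ordering the sample space and inverting the resulting tests. The stagewise and sample mean orderings are known to give intervals. We settle the corresponding question for the likelihood ratio ordering, in the negative. For one explicit design with three analyses, the confidence set is disconnected with positive probability at every confidence level of at least 95\%. Disconnected sets also arise for Pocock's design with many analyses and, with suitable boundaries and levels, for every schedule of three or more analyses. In the worst case the set has arbitrarily many components with probability arbitrarily close to one. We further show that no smooth modification of the statistic removes the difficulty: an ordering that is specified independently of the design and always has a monotone $p$-value function cannot depend on the hypothesized effect. Under a natural centering condition, the sample mean ordering is the only such ordering.

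\medskip
\noindent\emph{Key words:} Exact confidence intervals; Group sequential trials; Likelihood ratio ordering; Monotonicity; Pocock boundary; Sample mean ordering.
\end{abstract}

\section{Introduction}

\subsection{Overview and Objectives}

Group sequential designs allow a clinical trial to stop at an interim analysis for efficacy or futility. The usual confidence interval then loses its nominal coverage. Exact inference requires a rule that says which of two outcomes, possibly observed at different analyses, is the more extreme. Four such orderings are standard (Jennison and Turnbull, 2000, Chapter 8): the stagewise ordering (Siegmund, 1978; Tsiatis and others, 1984), the sample mean ordering (Emerson and Fleming, 1990), the score ordering (Rosner and Tsiatis, 1988) and the likelihood ratio (LR) ordering (Chang and O'Brien, 1986; Chang, 1989).

Each ordering gives a confidence set with exact coverage. In practice the set is computed by solving two equations and is reported through its endpoints. This is justified when the one-sided $p$-value increases with the hypothesized effect. Monotonicity holds for the stagewise ordering (Kim and DeMets, 1987) and the sample mean ordering (Emerson and Fleming, 1990), and numerical exceptions for score-based sets go back to Rosner and Tsiatis (1988). For the LR ordering the property has rested on numerical experience. To our knowledge, neither a proof nor a counterexample has been published.

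This article shows that LR confidence sets need not be intervals, and describes how widely and how severely the property fails. The reason is general. Monotonicity for all designs is incompatible with any dependence of a smooth ordering on the hypothesized effect. All proofs are analytic and are given in the Appendices.

\subsection{Motivating Example: A Design With Three Analyses}\label{sec:example}

Let $S(t)=\theta t+B(t)$, where $\theta$ is the treatment effect, $t$ is information and $B$ is standard Brownian motion. A \emph{design} consists of information levels $0<I_1<\cdots<I_K$ and nonempty, possibly unbounded, continuation intervals $C_k=(a_k,b_k)$ for $k<K$. We put $C_K=\emptyset$ and $S_k=S(I_k)$. The trial stops at $T=\min\{k:S_k\notin C_k\}$, and an \emph{outcome} is a pair $(m,s)$ with $s\notin C_m$. We write $\phi$, $\Phi$ and $\bPhi=1-\Phi$ for the standard normal density, distribution function and tail.

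Given the outcome $(m,s)$, the LR $p$-value function is
\begin{equation}\label{eq:lr}
p(\theta)=P_\theta\left\{\frac{S_T-\theta I_T}{\sqrt{I_T}}\ge\frac{s-\theta I_m}{\sqrt{I_m}}\right\},
\end{equation}
and for $0<\gamma<1/2$ the confidence set is
\[
\CS=\{\theta:\gamma\le p(\theta)\le1-\gamma\}.
\]
The statistic in \eqref{eq:lr} has a continuous distribution, so $\CS$ has coverage exactly $1-2\gamma$.

Our running example is
\begin{equation}\label{eq:design}
(I_1,I_2,I_3)=(1,9,25),\qquad C_1=(0,\infty),\qquad C_2=(-\infty,9).
\end{equation}
Up to a change of scale, it describes analyses after 40, 360 and 1000 normal observations with known variance. The trial stops for futility at the first analysis if the estimated effect is not positive. It stops for efficacy at the second if the $z$-statistic reaches $3$, the threshold of Haybittle (1971). We return to this design in Section~\ref{sec:analysis}.

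\section{Differentiating $p$-Value Functions in Group Sequential Designs}

We work with a general class of orderings. A \emph{smooth ordering} is a continuously differentiable function $H(x,t;\theta)$ on $\R\times(0,\infty)\times\R$ such that $\partial H/\partial x>0$ and $x\mapsto H(x,t;\theta)$ maps onto $\R$. Its $p$-value function is
\[
p(\theta)=P_\theta\{H(S_T,I_T;\theta)\ge H(s,I_m;\theta)\}.
\]
We call $H$ \emph{centered} if $H(\theta t,t;\theta)=0$ for all $t$ and $\theta$, so that all outcomes whose estimate equals the hypothesized effect are tied. The choices $x-\theta t$, $(x-\theta t)/\sqrt t$ and $x/t-\theta$ give the score, LR and sample mean orderings, and all three are centered. The stagewise ordering is defined through the boundaries and lies outside this class.

Two classical facts make the calculation tractable. First, the subdensity $g_k(x;\theta)$ of $S_k$ on $\{T\ge k\}$ is obtained by restricting $g_{k-1}$ to $C_{k-1}$ and convolving with a normal density (Armitage and others, 1969). It is therefore positive, continuous and bounded by the $N(\theta I_k,I_k)$ density. Second, the likelihood of the whole path depends only on the cumulative sum, so that
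\begin{equation}\label{eq:tilt}
g_k(x;\theta)=g_k(x;0)\exp(\theta x-\theta^2I_k/2)
\end{equation}
(Emerson and Fleming, 1990). These facts suffice for the sample mean ordering. When the ordering depends on $\theta$, we must also account for the motion of the rejection region.

\subsection{A Score Identity}

Fix an outcome $(m,s)$. Define the \emph{threshold curve} $c(t,\theta)$ by $H\{c(t,\theta),t;\theta\}=H(s,I_m;\theta)$. By the implicit function theorem it is continuously differentiable, and $c(I_m,\theta)=s$. Write $\dot c=\partial c/\partial\theta$, $c_k=c(I_k,\theta)$ and $\dot c_k=\dot c(I_k,\theta)$. Then $p(\theta)=P_\theta(S_T\ge c_T)$. For the LR ordering,
\begin{equation}\label{eq:curve}
c_k=\theta I_k+(s-\theta I_m)\sqrt{I_k/I_m},\qquad \dot c_k=I_k-\sqrt{I_kI_m}.
\end{equation}
Let $\chi_k^{\pm}=1$ if $c_k\pm\delta\dot c_k\notin C_k$ for all small $\delta>0$, and let $\chi_k^\pm=0$ otherwise.

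\begin{lemma}\label{lem:score}
For fixed $m$, the $p$-value is jointly continuous in $(s,\theta)$ and strictly decreasing in $s$. Its right and left derivatives in $\theta$ are
\begin{equation}\label{eq:score}
D^{\pm}p(\theta)=E_\theta\left[(S_T-\theta I_T)\,1\{S_T\ge c_T\}\right]-\sum_{k=1}^K\dot c_k\,g_k(c_k;\theta)\,\chi_k^{\pm}.
\end{equation}
If the ordering is centered, the expectation in \eqref{eq:score} is positive.
\end{lemma}

The expectation in \eqref{eq:score} is at most $\sqrt{I_K}$, however many analyses there are. The sum has no such bound. Under the LR ordering $\dot c_k>0$ for every $k>m$, so the terms that can make the derivative negative come from analyses scheduled after the trial has stopped.

\subsection{Monotonicity and Connectedness}

For the LR ordering, put $z=(s-\theta I_m)/\sqrt{I_m}$. Then $p(\theta)\le K\bPhi(z)$ and $1-p(\theta)\le K\Phi(z)$, so
\begin{equation}\label{eq:limits}
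\lim_{\theta\to-\infty}p(\theta)=0,\qquad\lim_{\theta\to\infty}p(\theta)=1.
\end{equation}
Similar union bounds give \eqref{eq:limits} for the score and sample mean orderings.

\begin{lemma}\label{lem:gap}
Suppose that \eqref{eq:limits} holds for all outcomes of a design. If, for one outcome, $p(\theta_1)>v>p(\theta_2)$ with $\theta_1<\theta_2$ and $v\in\{\gamma,1-\gamma\}$, then $\CS$ is disconnected with positive probability under every value of the effect.
\end{lemma}

Under \eqref{eq:limits}, the confidence sets are thus intervals at all levels if and only if $p$ is nondecreasing. We call an ordering \emph{monotone} if $p$ is nondecreasing for every design and every outcome.

\section{Considerations on the Choice of Ordering}

One might hope to keep the dependence of the LR ordering on $\theta$ and to secure monotonicity by another standardization, or by using a Bayes factor. The following result excludes every smooth ordering of this kind.

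\begin{theorem}\label{thm:general}
If a smooth ordering is monotone, then $\dot c\equiv0$ for every outcome. That is, the ranking of any two outcomes does not depend on $\theta$. A centered smooth ordering is monotone if and only if it ranks outcomes by the sample mean $s/I_m$. In particular, the LR ordering is not monotone.
\end{theorem}

The monotonicity of the sample mean ordering is due to Emerson and Fleming (1990), and our contribution is the converse. The proof (Appendix B) places a stopping boundary along a piece of the threshold curve on which $\dot c>0$. If the analyses there are $h$ apart, the stopped paths lie within order $\sqrt h$ of the curve. The sum in \eqref{eq:score} is then at least of order $h^{-1/2}$, while the expectation stays bounded. Exchanging the roles of two tied outcomes rules out $\dot c<0$.

\section{Behavior of the Likelihood Ratio Ordering}

The construction behind Theorem~\ref{thm:general} uses many analyses. For the LR ordering three suffice, however they are scheduled. We first record two elementary cases in which nothing goes wrong.

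\begin{proposition}\label{prop:safe}
The LR $p$-value function is strictly increasing if $m=K$ or $K\le2$.
\end{proposition}

\begin{theorem}\label{thm:schedule}
For every $K\ge3$ and all information levels $I_1<\cdots<I_K$, there are continuation intervals and a level $\gamma$ for which the LR confidence set is disconnected with positive probability.
\end{theorem}

The level supplied by the proof (Appendix C) may be extreme. The next result concerns two familiar stopping rules with equally spaced analyses.

\begin{theorem}\label{thm:standard}
Let $I_k=k$.
\begin{enumerate}
\item[(a)] Fix $0<\alpha<1$ and $0<\gamma<\alpha/2$. Consider the design of Pocock (1977), in which $C_k=(-d\sqrt k,d\sqrt k)$ and $d=d_K$ satisfies $P_0(\max_{k\le K}|S_k|/\sqrt k\ge d)=\alpha$. For all sufficiently large $K$, the LR set $\CS$ is disconnected with positive probability.
\item[(b)] Let $K=8$ and $C_k=(0,\infty)$ for $k<8$, so that the trial stops once the estimate is not positive. For the outcome $(1,0)$, the LR $p$-value function has $p(0)=\binom{16}{8}4^{-8}\approx0.196$ and $D^-p(0)<0$.
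\end{enumerate}
\end{theorem}

Part (a) applies, for instance, to the 99\% confidence set after a 5\% test. If the trial just crosses the upper boundary at the first analysis, that set contains $\theta=0$, omits $\theta=1$, and contains larger values again.

A disconnected set can be replaced by its convex hull, which preserves validity. Our next result shows that this repair can be both frequent and costly.

\begin{theorem}\label{thm:worst}
Let $0<\gamma<1/2$, $\varepsilon>0$ and let $N$ be a positive integer. There are a design with $I_1=1$ and an effect $\theta^*$ such that, with $P_{\theta^*}$-probability at least $1-\varepsilon$, the LR set $\CS$ has at least $N+1$ components and the length of its convex hull exceeds its Lebesgue measure by at least $N-1$.
\end{theorem}

Theorems~\ref{thm:standard} and~\ref{thm:worst} are proved in Appendices D and E.

\section{Analysis of the Motivating Design}\label{sec:analysis}

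Design \eqref{eq:design} has the smallest number of analyses that Proposition~\ref{prop:safe} permits a counterexample to have. It fails at the conventional level and at all higher ones.

\begin{theorem}\label{thm:explicit}
For design \eqref{eq:design} and every $0<\gamma\le0.025$, the LR set $\CS$ is disconnected with positive probability under every value of the effect.
\end{theorem}

The outcomes concerned are unremarkable. At the 95\% level, the proof (Appendix F) finds them among trials stopped for futility with a first $z$-statistic between $-0.50$ and $-0.30$. The gap appears near the upper confidence limit, where the threshold curve meets the efficacy boundary of the second analysis. As $\theta$ increases past that point, trials that stop just above the boundary cease to count as more extreme than the observed one. By \eqref{eq:curve} the threshold there moves at speed $6$, which is fast enough to make $p$ decrease.

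\section{Discussion}

We have shown that the LR ordering does not guarantee a confidence interval after a group sequential trial. Among centered smooth orderings, only the sample mean ordering has a monotone $p$-value function for every design. The coverage of $\CS$ is unaffected. What fails is the identification of $\CS$ with the interval between a root of $p(\theta)=\gamma$ and a root of $p(\theta)=1-\gamma$, because either equation can have several solutions.

When a trial with three or more planned analyses stops early, the whole LR $p$-value function should therefore be inspected. Identity \eqref{eq:score} gives its slope from the same subdensities that are used to compute $p$. The slope can jump only where a threshold $c_k$ meets a boundary, and by \eqref{eq:curve} these points solve linear equations.

Our results have some limitations. Theorem~\ref{thm:standard}(a) does not give the smallest number of analyses, and it does not cover $\gamma=\alpha/2$. The designs in Theorem~\ref{thm:worst} are deliberately extreme. Particular families, such as O'Brien--Fleming designs with a few equally spaced analyses, may well give intervals at conventional levels, and we have not proved or disproved this.

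\appendix

\section{Proofs of Lemmas~\ref{lem:score} and~\ref{lem:gap}}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Put $G_k(y,\theta)=\int_y^\infty1\{x\notin C_k\}g_k(x;\theta)\,dx$, so that $p(\theta)=\sum_kG_k(c_k,\theta)$. By \eqref{eq:tilt} and dominated convergence, both $G_k$ and
\[
\partial_\theta G_k(y,\theta)=\int_y^\infty1\{x\notin C_k\}(x-\theta I_k)g_k(x;\theta)\,dx
\]
are jointly continuous. This gives the continuity of $p$. Each $c_k$ is strictly increasing in $s$, each $G_k$ is nonincreasing in $y$, and $G_K$ is strictly decreasing in $y$. Hence $p$ is strictly decreasing in $s$.

Since $G_k(\cdot,\theta)$ is Lipschitz,
\[
G_k\{c(I_k,\theta+\delta),\theta+\delta\}=G_k(c_k+\delta\dot c_k,\theta)+\delta\,\partial_\theta G_k(c_k,\theta)+o(\delta).
\]
As $\delta\to0\pm$, the continuity of $g_k$ gives
\[
G_k(c_k+\delta\dot c_k,\theta)=G_k(c_k,\theta)-\delta\,\dot c_k\,g_k(c_k;\theta)\,\chi_k^\pm+o(\delta).
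\]
Summing over $k$ proves \eqref{eq:score}.

Let $W=S_T-\theta I_T$. Wald's identities give $E_\theta W=0$ and $E_\theta W^2=E_\theta I_T\le I_K$. If the ordering is centered, $H(S_T,I_T;\theta)$ has the sign of $W$. When $H(s,I_m;\theta)\ge0$, we have $W>0$ almost surely on $\{S_T\ge c_T\}$. Otherwise $W<0$ on $\{S_T<c_T\}$, and the expectation in \eqref{eq:score} equals $-E_\theta[W1\{S_T<c_T\}]$. Both events have positive probability because $g_K>0$. The expectation is therefore positive in either case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By continuity and \eqref{eq:limits}, $p$ takes the value $v$ in each of $(-\infty,\theta_1)$, $(\theta_1,\theta_2)$ and $(\theta_2,\infty)$. These three points belong to $\CS$. If $v=\gamma$ then $\theta_2\notin\CS$, and if $v=1-\gamma$ then $\theta_1\notin\CS$. Thus $\CS$ is disconnected.

The strict inequalities persist for all outcomes $(m,s')$ with $s'$ close to $s$. The complement of $C_m$ is a union of closed half-lines, so these outcomes include a nondegenerate interval. That interval has positive probability because $g_m>0$.
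\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Let $H$ be monotone. The threshold curve through a point $(t_0,s)$ depends only on $H$ and that point, and not on the design.

\emph{Step 1: $\dot c\le0$.} Suppose that $\dot c(t,\theta_0)>0$ for some $t$ and $\theta_0$. Since $\dot c(t_0,\theta_0)=0$ and $\dot c$ is continuous, there are $\eta>0$ and an interval $[u,v]\subset(0,\infty)$, with $u<v$ and $t_0\notin[u,v]$, on which $\dot c(\cdot,\theta_0)\ge\eta$. Write $c(t)=c(t,\theta_0)$, and let $L$ be a Lipschitz constant for $c$ on $[u,v]$.

For an integer $n$ put $h=(v-u)/n$ and $u_i=u+ih$. Take interim analyses at $t_0$ and at $u_0,\ldots,u_n$, and a final analysis at $t^*=\max(t_0,v)+1$. At the interim analysis with information $t$, use the continuation interval $(c(t),\infty)$. Because $c(t_0)=s$, stopping at $t_0$ with value $s$ is an outcome. We evaluate $D^-p(\theta_0)$ for this outcome.

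In \eqref{eq:score} the expectation is at most $\sqrt{t^*}$. The term at $t_0$ vanishes, and the term at $t^*$ has absolute value at most $|\dot c(t^*,\theta_0)|/\sqrt{2\pi t^*}$. At each $u_i$ we have $\chi^-=1$. If $f_i$ denotes the subdensity at analysis $u_i$ evaluated at $c(u_i)$, then
\begin{equation}\label{eq:hug}
D^-p(\theta_0)\le M_0-\eta\sum_{i=1}^nf_i,
\end{equation}
where $M_0$ does not depend on $n$.

Take $n$ so large that $(|\theta_0|+L)\sqrt h\le1$. Suppose that the trial continues at $u_{i-1}$ from a position $y>c(u_{i-1})$, and put $x=\{y+\theta_0h-c(u_i)\}/\sqrt h$. Then $x\ge-1$. The conditional density of $S(u_i)$ at $c(u_i)$ is $\phi(x)/\sqrt h$, and the conditional probability of stopping at $u_i$ is $\bPhi(x)$. The normal hazard $\phi/\bPhi$ is increasing, so $\phi(x)\ge\phi(1)\bPhi(x)$. Integrating over $y$ and summing over $i$ gives
\[
\sum_{i=1}^nf_i\ge\frac{\phi(1)}{\sqrt h}\,P_{\theta_0}(I_T\in\{u_1,\ldots,u_n\})
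\ge\frac{\phi(1)}{\sqrt h}\,P_{\theta_0}\{S(t_0)>s,\ S(u)>c(u),\ S(v)\le c(v)\}.
\]
The last probability is positive and does not depend on $n$. By \eqref{eq:hug}, $D^-p(\theta_0)<0$ for large $n$, which contradicts monotonicity.

\emph{Step 2: $\dot c=0$.} Fix $t$ and $\theta$, and put $x=c(t,\theta)$. Implicit differentiation gives
\[
\dot c(t,\theta)=\frac{\partial_\theta H(s,t_0;\theta)-\partial_\theta H(x,t;\theta)}{\partial_xH(x,t;\theta)}.
\]
At this value of $\theta$, the threshold curve through $(t,x)$ passes through $(t_0,s)$. Its $\theta$-derivative at $t_0$ has the opposite numerator and a positive denominator. Step 1 applies to both curves, so the numerator is zero. Thus every threshold curve is independent of $\theta$, and so is the ranking of outcomes.

\emph{Step 3: centered orderings.} If $H$ is also centered, take $\theta=s/t_0$. Then $H(s,t_0;\theta)=0=H(\theta t,t;\theta)$, so $c(t,\theta)=st/t_0$. By Step 2 this is the threshold curve for every $\theta$, which means that outcomes are ranked by the sample mean. Conversely, for that ranking $\dot c\equiv0$, and Lemma~\ref{lem:score} gives $p'(\theta)>0$. Finally, \eqref{eq:curve} shows that $\dot c\not\equiv0$ for the LR ordering. \qed

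\section{Proofs of Proposition~\ref{prop:safe} and Theorem~\ref{thm:schedule}}

In this appendix $\tau_k=\sqrt{I_k}$ and $\tau_0=0$.

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
A continuous function with a positive right derivative everywhere is strictly increasing. If $m=K$, then all $\dot c_k\le0$ by \eqref{eq:curve}, and Lemma~\ref{lem:score} gives $D^+p>0$.

It remains to treat $K=2$ and $m=1$, where $p$ is differentiable. Reflecting the design, the outcome and $\theta$ in the origin if necessary, we may assume $z=(s-\theta I_1)/\tau_1\ge0$. Put $\sigma^2=I_2-I_1$, and note that $\dot c_2=I_2-\tau_1\tau_2<\sigma^2$. Given that the trial continues with $B(I_1)=w$, and writing $x=(z\tau_2-w)/\sigma$, the second analysis contributes to \eqref{eq:score} the amount
\[
w\bPhi(x)+\sigma\phi(x)-\dot c_2\,\phi(x)/\sigma>w\bPhi(x).
\]
If $s\le a_1$, every continuing path has $w>z\tau_1\ge0$ and the first analysis contributes a nonnegative amount. Hence $p'(\theta)>0$. If $s\ge b_1$, the first analysis contributes $\tau_1\phi(z)$. For $w<0$ we have $x\ge z$, so
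\[
p'(\theta)\ge\tau_1\phi(z)-\tau_1\phi(0)\bPhi(z)\ge\tau_1\phi(z)/2,
\]
where we used $\bPhi(z)\le e^{-z^2/2}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
By taking $C_k=\R$ for $2<k<K$, we may assume $K=3$. For $z>0$ let $C_k=(z\tau_k,\infty)$, $k=1,2$, and take the outcome $(1,z\tau_1)$. At $\theta=0$ we have $c_k=z\tau_k$. Since $\dot c_2>0$ and $\dot c_3>0$, Lemma~\ref{lem:score} gives
\[
D^-p(0)\le E_0[S_3\,1_F]-\dot c_2\,g_2(z\tau_2;0),\qquad F=\{S_k\ge z\tau_k,\ k=1,2,3\}.
\]
Define
\[
J_k=\sum_{j=1}^k\frac{\tau_j-\tau_{j-1}}{\tau_j+\tau_{j-1}},\qquad
V=\sum_{j=1}^3\frac{S_j-S_{j-1}}{\tau_j+\tau_{j-1}},\qquad S_0=0.
\]
The weights $1/(\tau_j+\tau_{j-1})$ decrease in $j$, so $V$ is a positive linear combination of $S_1,S_2,S_3$. Hence $V\ge zJ_3$ on $F$. Also $V\sim N(0,J_3)$, and therefore $P_0(F)\le\exp(-z^2J_3/2)$. H\"older's inequality then gives $E_0[S_31_F]=O\{\exp(-z^2J/2)\}$ for every fixed $J<J_3$.

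On the other hand, restricting the convolution integral to $z\tau_1<S_1<z\tau_1+1$ gives $g_2(z\tau_2;0)\ge\exp\{-z^2J_2/2-O(z)\}$ as $z\to\infty$. Since $J_2<J_3$ and $\dot c_2$ does not depend on $z$, we have $D^-p(0)<0$ for large $z$. Thus $p(\theta_1)>p(0)$ for some $\theta_1<0$. Choose $v\ne1/2$ strictly between these two values, and apply Lemma~\ref{lem:gap} with $\gamma=\min(v,1-v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:standard}}

(a) Under $\theta=0$, $\sup_k|S_k|/\sqrt k=\infty$ almost surely. Hence $d=d_K\to\infty$ as $K\to\infty$. Take the outcome $(1,d)$. At $\theta=0$ the threshold curve is the upper boundary, and symmetry gives $p(0)=\alpha/2>\gamma$.

At $\theta=1$ the thresholds are $c_k=k+(d-1)\sqrt k$. The event $\{T=k,\ S_k\ge c_k\}$ implies $B(k)/\sqrt k\ge d-1$. Because $S_{k-1}\le d\sqrt{k-1}$ on this event, it also implies $S_k-S_{k-1}\ge k-\sqrt k$, and this increment is $N(1,1)$. Therefore
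\[
p(1)\le\sum_{k=1}^\infty\min\left\{\bPhi(d-1),\ \bPhi(k-\sqrt k-1)\right\}.
\]
The right side tends to zero as $d\to\infty$, by dominated convergence. For large $K$ we thus have $p(0)>\gamma>p(1)$, and Lemma~\ref{lem:gap} applies.

(b) At $\theta=0$ all $c_k$ vanish, $\dot c_k=k-\sqrt k$, and $\chi_k^-=1$. Put $F_n=\{S_1>0,\ldots,S_n>0\}$. Up to a null set, $\{S_T\ge c_T\}=F_8$. The Spitzer--Baxter identity for a random walk (Feller, 1971, Chapter XVIII) states that, for $0<x<1$ and $\lambda\ge0$,
\[
1+\sum_{n\ge1}x^nE_0[e^{-\lambda S_n}1_{F_n}]=\exp\left\{\sum_{n\ge1}\frac{x^n}{n}E_0[e^{-\lambda S_n}1\{S_n>0\}]\right\}.
\]
Setting $\lambda=0$ gives $P_0(F_n)=\pi_n$, where $\pi_n=\binom{2n}{n}4^{-n}$. Differentiating at $\lambda=0$ gives
\[
E_0[S_n1_{F_n}]=\phi(0)\sum_{j=1}^n\frac{\pi_{n-j}}{\sqrt j}.
\]
Given $S_k=0$, the increments are exchangeable. Almost surely exactly one of their $k$ cyclic shifts, the one that starts at the minimum of the path, has its first $k-1$ partial sums positive. Thus $g_k(0;0)=\phi(0)k^{-3/2}$. By \eqref{eq:score},
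\[
\frac{D^-p(0)}{\phi(0)}=\sum_{j=1}^8\frac{\pi_{8-j}}{\sqrt j}-\sum_{k=2}^8\frac{\sqrt k-1}{k}<1.49-1.65<0. \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:worst}}

Choose $L>0$ with $2\bPhi(L)<\gamma$ and $R>0$ with $2\bPhi(R)<\varepsilon$. Put $\theta^*=L+R$ and $D=L+2R+N$, and choose $n$ with $\{1-\Phi(D)^n\}/2>\gamma$.

Let $K=Nn+2$ and $I_k=M^{k-1}$, where $M$ will be large. Set $C_1=(-\infty,0)$. Divide analyses $2,\ldots,K-1$ into $N$ consecutive groups of size $n$, and for $k$ in group $j$ set
\[
C_k=(-\infty,\ -jI_k+D\sqrt{I_k}).
\]
Under $\theta^*$, with probability at least $1-\varepsilon$, the outcome is $(1,s)$ with $L\le s\le L+2R$. All bounds below are uniform over these outcomes.

Write $Z_k=B(I_k)/\sqrt{I_k}$. As $M\to\infty$, these variables converge jointly in distribution to independent standard normals. For $-N\le\theta\le0$ we have $p(\theta)=P_\theta(Z_T\ge s-\theta)$, with $L\le s-\theta\le D$. An analysis $k$ in group $j$, if reached, stops the trial exactly when
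\begin{equation}\label{eq:stop}
Z_k\ge D-(\theta+j)\sqrt{I_k}.
\end{equation}

First let $\theta=-i$ with $i\in\{1,\ldots,N\}$. By \eqref{eq:stop}, the probability of stopping in a group $j<i$ tends to zero, and stopping in group $i$ implies $Z_T\ge D$. The trial passes the first analysis with probability $\Phi(i)\ge1/2$. Hence
\[
\liminf_{M\to\infty}p(-i)\ge\{1-\Phi(D)^n\}/2>\gamma.
\]

Next let $\theta=0$, or let $\theta\in(-N,0)$ be a noninteger. Let $i$ be the least positive integer with $\theta+i>0$. The right side of \eqref{eq:stop} tends to $+\infty$ for $j<i$ and to $-\infty$ for $j=i$. With probability tending to one, $T$ is therefore either $1$ or the first analysis of group $i$. Hence
\begin{equation}\label{eq:trough}
\limsup_{M\to\infty}p(\theta)\le2\bPhi(L)<\gamma.
\end{equation}

For large $M$ it follows that $p(-i)>\gamma>p(-i+1/2)$ for $i=1,\ldots,N$, and that $p(0)<\gamma$. By continuity and \eqref{eq:limits}, $\CS$ meets each interval $(-i,-i+1/2)$ and also $(0,\infty)$, while it omits every point $-i+1/2$. It thus has at least $N+1$ components, and its convex hull contains $[-N+1/2,0]$. By \eqref{eq:trough} and dominated convergence, $\CS\cap[-N,0]$ has measure at most $1/2$ for large $M$. The convex hull therefore exceeds $\CS$ in measure by at least $N-1$. \qed

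\section{Proof of Theorem~\ref{thm:explicit}}

Put $Y_k=-B(I_k)/\sqrt{I_k}$. These standard normal variables form a Markov chain with $\mathrm{corr}(Y_1,Y_2)=1/3$ and $\mathrm{corr}(Y_2,Y_3)=3/5$. For an outcome $(1,s)$ with $s\le0$, write
\[
z=\theta-s,\qquad y=3\theta-3,\qquad q(\theta,s)=1-p(\theta)=P_\theta(Y_T>z).
\]
The trial passes the first analysis when $Y_1<\theta$, and then passes the second when $Y_2>y$. Since $z\ge\theta$,
\begin{equation}\label{eq:q}
q(\theta,s)=\bPhi(z)+P(Y_1<\theta,\ z<Y_2\le y)+P(Y_1<\theta,\ Y_2>y,\ Y_3>z).
\end{equation}

\emph{Step 1: choice of the outcome.} For $\zeta>3/2$ put $\theta_\zeta=1+\zeta/3$ and $s_\zeta=1-2\zeta/3<0$. At $(\theta_\zeta,s_\zeta)$ we have $z=y=\zeta$, so the middle term of \eqref{eq:q} vanishes and
\[
\bPhi(\zeta)<q(\theta_\zeta,s_\zeta)\le2\bPhi(\zeta).
\]
Because $\bPhi(1.959)>0.025\ge\gamma$, continuity gives a value $\zeta>1.959$ with $q(\theta_\zeta,s_\zeta)=\gamma$. We fix this value. When $\gamma=0.025$, the upper bound gives $\zeta<2.242$, and so $-0.50<s_\zeta<-0.30$.

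\emph{Step 2: sign of the derivative.} Keep $s=s_\zeta$ and increase $\theta$ from $\theta_\zeta$. Then $z$ increases at rate $1$ and $y$ at rate $3$. Define
\[
A=P(Y_1<\theta_\zeta\mid Y_2=\zeta)=\Phi(3/\sqrt8),
\]
\[
r=P(Y_3>\zeta\mid Y_2=\zeta)=P(Y_2>\zeta\mid Y_3=\zeta)=\bPhi(\zeta/2).
\]
The first term of \eqref{eq:q} has derivative $-\phi(\zeta)$, and the second has right derivative $2A\phi(\zeta)$. The third has three contributions:
\begin{itemize}
\item the constraint on $Y_1$ contributes a nonnegative amount;
\item the constraint on $Y_2$ contributes $-3Ar\phi(\zeta)$, by the Markov property;
\item the constraint on $Y_3$ contributes $-\phi(\zeta)P(Y_1<\theta_\zeta,\ Y_2>\zeta\mid Y_3=\zeta)\ge-r\phi(\zeta)$.
\end{itemize}
Now $A>0.85$ and $r<\bPhi(0.979)<0.165$. The right derivative in $\theta$ therefore satisfies
\[
\frac{D^+q(\theta_\zeta,s_\zeta)}{\phi(\zeta)}\ge A(2-3r)-1-r>0.85\times1.505-1.165>0.11.
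\]
Consequently $q(\theta',s_\zeta)>\gamma$ for some $\theta'>\theta_\zeta$.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:score}, $q$ is continuous and strictly increasing in $s$. For all $s$ slightly below $s_\zeta$ we thus have $q(\theta_\zeta,s)<\gamma<q(\theta',s)$, that is, $p(\theta_\zeta)>1-\gamma>p(\theta')$. Lemma~\ref{lem:gap} completes the proof. \qed

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Armitage, P., McPherson, C. K. and Rowe, B. C. (1969). Repeated significance tests on accumulating data. \emph{Journal of the Royal Statistical Society, Series A} \textbf{132}, 235--244.

Chang, M. N. (1989). Confidence intervals for a normal mean following a group sequential test. \emph{Biometrics} \textbf{45}, 247--254.

Chang, M. N. and O'Brien, P. C. (1986). Confidence intervals following group sequential tests. \emph{Controlled Clinical Trials} \textbf{7}, 18--26.

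Emerson, S. S. and Fleming, T. R. (1990). Parameter estimation following group sequential hypothesis testing. \emph{Biometrika} \textbf{77}, 875--892.

Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Volume II, 2nd edition. New York: Wiley.

Haybittle, J. L. (1971). Repeated assessment of results in clinical trials of cancer treatment. \emph{British Journal of Radiology} \textbf{44}, 793--797.

Jennison, C. and Turnbull, B. W. (2000). \emph{Group Sequential Methods with Applications to Clinical Trials}. Boca Raton: Chapman \& Hall/CRC.

Kim, K. and DeMets, D. L. (1987). Confidence intervals following group sequential tests in clinical trials. \emph{Biometrics} \textbf{43}, 857--864.

Pocock, S. J. (1977). Group sequential methods in the design and analysis of clinical trials. \emph{Biometrika} \textbf{64}, 191--199.

Rosner, G. L. and Tsiatis, A. A. (1988). Exact confidence intervals following a group sequential trial: a comparison of methods. \emph{Biometrika} \textbf{75}, 723--729.

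Siegmund, D. (1978). Estimation following sequential tests. \emph{Biometrika} \textbf{65}, 341--349.

Tsiatis, A. A., Rosner, G. L. and Mehta, C. R. (1984). Exact confidence intervals following a group sequential test. \emph{Biometrics} \textbf{40}, 797--803.
\endgroup

\end{document}
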